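\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[The Sharp Dimension Bound for Sixth-order Q-Curvature]{The Sharp Dimension Bound for the Positivity of Sixth-order Q-Curvature and Its Higher-order Counterpart for Conformal Euclidean Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all pairs $n>2m\ge8$ for which nonnegativity of the Q-curvature of order $2m$ of a conformal metric on $\mathbb R^n$, with a standard condition at infinity, forces positivity of the Q-curvature of order six. This settles a problem left open by V\'etois--Zeitler and by Liu--Sun--Zhang. For every higher order $2k$ we bound the Q-curvature from below by the $k$-th power of the scalar curvature, in a range of dimensions whose length is optimal up to an absolute factor when $k$ is large and $m\to\infty$.
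\end{abstract}
\maketitle

\section{Introduction}

We first fix the notation. The origin of $\mathbb R^n$ is $o$, the Euclidean metric is $g_0$, and $B_r$ is the open ball of radius $r$ about $o$. We write $X\lesssim Y$ if $X/Y$ is bounded above, and we put $s_+=\max\{s,0\}$ and $(s)_j=s(s+1)\cdots(s+j-1)$. For $u\in C^\infty(\mathbb R^n)$ and an integer $1\le k<n/2$, the Q-curvature of order $2k$ of $g=e^{2u}g_0$ is
$$
Q_g^{(2k)}=\frac{2}{n-2k}\,e^{-(n+2k)u/2}(-\Delta)^ke^{(n-2k)u/2}.
$$
It is a local Riemannian invariant, and $2(n-1)Q_g^{(2)}$ is the scalar curvature $S_g$. For $n>2m$ we call $g$ {\it $m$-admissible} if $Q_g^{(2m)}\ge0$, $Q_g^{(2m)}\not\equiv0$, and one of the conditions
\begin{equation}\label{eq1}
S_g\ge0\qquad\hbox{or}\qquad |x|^{-2m}\lesssim Q_g^{(2m)}(x)
\end{equation}
holds outside a compact set. Our subject is the assertion
$$
\mathsf P(n,m,k):\quad\hbox{every $m$-admissible metric on $\mathbb R^n$ has $Q_g^{(2k)}>0$ everywhere.}
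$$

The first condition in (\ref{eq1}) comes from the study of the total Q-curvature of order $n$. Following Chang, Qing and Yang \cite{CQY} and Fang \cite{Fa}, Ndiaye and Xiao \cite{NX} obtain the Cohn-Vossen inequality and the isoperimetric deficit formula in all dimensions $n\ge3$. They average over spheres twice: first to turn the sign of $S_g$ near infinity into a potential representation of the conformal factor, and then to read the geometry from the spherical means of the kernel.

In their 2015 paper \cite{GM}, Gursky and Malchiodi pass from the sign of $Q^{(4)}$ to the positivity of the scalar curvature on closed manifolds with $S_g\ge0$. In their 2025 paper \cite{LX}, Li and Xu use a potential representation to prove $\mathsf P(n,m,k)$ for $k=1,2$, under a slightly stronger form of the second condition in (\ref{eq1}), and they conjecture it for every $k<m$. The case $n=2m$ is studied by Li, Wei and Xu \cite{LWX}.

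The order six behaves differently. For $m\ge4$, V\'etois and Zeitler \cite{VZ} obtain positivity when $n\le4m-6$, and counterexamples when $n$ exceeds a number asymptotic to about $10.55\,m$. Liu, Sun and Zhang \cite{LSZ} extend the positivity to
\begin{equation}\label{eq2}
n\le\Big(\frac{8+2\sqrt7}{3}+o(1)\Big)m\approx4.43\,m.
\end{equation}
With eleven equal peaks they also construct counterexamples for
\begin{equation}\label{eq3}
n>N_m=\big(9.742\ldots+o(1)\big)m.
\end{equation}
In our notation, $N_m/2-m+1$ is the unique positive zero of
\begin{equation}\label{eq4}
\begin{split}
H_m(A)={}&-7A^4+(13m-59)A^3+(40m^2-135m+156)A^2\\
&+50(m^3-4m^2+5)A+25(m+1)m(m-1)(m-2).
\end{split}
\end{equation}
They leave open the location of the transition between (\ref{eq2}) and (\ref{eq3}). They also ask whether $Q_g^{(2k)}\ge C\big(Q_g^{(2)}\big)^k$ for $k\ge4$ under suitable restrictions on $n,m,k$. The next two theorems answer these questions.

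\begin{theorem}\label{t1}
For all integers $m\ge4$ and $n>2m$,
\begin{equation}\label{eq5}
\mathsf P(n,m,3)\quad\Longleftrightarrow\quad n\le N_m.
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
Let $4\le k<m$, and let $k_*$ be the largest odd integer not exceeding $k$. If $0<n-2m\le2(m-k)/(k_*-1)$, then every $m$-admissible metric satisfies
\begin{equation}\label{eq6}
Q_g^{(2k)}\ge\Big(\frac n2-k\Big)^{k-1}\Big(\frac{m-k}{m-1}\,Q_g^{(2)}\Big)^k>0.
\end{equation}
On the other hand, if $k\ge16$ and $m$ is large enough in terms of $k$, then
\begin{equation}\label{eq7}
\mathsf P(n,m,k)\ \hbox{ fails for some $n$ with }\ 0<n-2m\le\frac{10m}{k-15}.
\end{equation}
\end{theorem}

We add two comments. First, the new part of (\ref{eq5}) is the implication from right to left. The converse is due to \cite{LSZ}, and we include its short proof for completeness. For $m=4,\dots,10$ the integer part of $N_m$ is $19,28,38,48,57,67,77$, whereas positivity was known up to $11,15,20,24,29,33,37$. In particular, the Li--Xu conjecture for $m=4$ is true exactly when $n\le19$. Second, for $k\ge4$ we obtain only the order $m/k$ of the first value of $n-2m$ at which positivity fails. We do not determine that value exactly.

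Sections 2--4 prove Theorem \ref{t1} and Section 5 proves Theorem \ref{t2}. We use two averaging steps. Means over large spheres yield the potential representation, as in \cite{NX}. Means over small spheres, taken after a M\"obius normalization, replace the sixfold integrals of \cite{VZ} by a few moments of one centered random vector. Bessel's inequality then reduces the problem to the eigenvalues of the covariance matrix, and an integrality estimate singles out the regular simplex of dimension ten.

\section{Proof of (\ref{eq5}) -- Spherical Means}

This section expresses the Q-curvatures through moments. From now on $m\ge4$, $n>2m$ and
$$
h=\frac n2,\qquad a=h-m,\qquad A=a+1,\qquad \delta=A+2-m,\qquad p_k=\frac{h-k}{a}.
$$
Thus $2A$ is an integer. The coefficients of $H_m$ change sign once, so $n\le N_m$ is equivalent to $H_m(A)\ge0$.

Let $Y$ be a random vector in $\mathbb R^n$ with $\E|Y|^{2k}<\infty$. For $j\le2k$, the part of degree $j$ in $z$ of $(1-2z\cdot Y+|z|^2|Y|^2)^{-a}$ has expectation
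\begin{equation}\label{eq8}
v_j(z)=\sum_{0\le l\le j/2}\frac{(-1)^l(a)_{j-l}}{l!\,(j-2l)!}\,|z|^{2l}\,\E\big[(2z\cdot Y)^{j-2l}|Y|^{2l}\big].
\end{equation}
We set
$$
L_k(Y)=(-\Delta)^k(1+v_1+\cdots+v_{2k})^{p_k}(o).
$$
When $\E Y=0$ and $\E|Y|^6<\infty$, we denote the covariance matrix by $\Sigma$ and put
\begin{gather*}
s_j=\operatorname{tr}\Sigma^j,\qquad M_j=\E|Y|^j,\qquad K=\E\big[|Y|^2\,Y\cdot\Sigma Y\big],\\
w=\E\big[|Y|^2Y\big],\qquad T_{ijl}=\E[Y_iY_jY_l],\qquad |T|^2=\sum_{i,j,l}T_{ijl}^2.
\end{gather*}
Finally, let
\begin{equation}\label{eq9}
\begin{split}
\Phi(Y)={}&\kappa_1M_6+\kappa_2s_1M_4+\kappa_3K-\kappa_4|T|^2-\kappa_5|w|^2\\
&+\delta\Big(8A^3s_3-6A^2(m+1)s_1s_2+\big((3m+1)A-m^3+m\big)s_1^3\Big),
\end{split}
\end{equation}
where
\begin{gather*}
\kappa_1=A(A+1)(m-1)(m-2),\qquad \kappa_2=3A(m-1)(m^2-m-2-2A),\\
\kappa_3=12A^2(A+1)(m-1),\quad \kappa_4=4A^2(A+1)^2,\quad \kappa_5=6A^2(m^2-m-1-A).
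\end{gather*}

Parts (i) and (ii) below are essentially contained in \cite{LX} under the second condition in (\ref{eq1}). We prove them under either condition.

\begin{proposition}\label{p1}
Let $g=e^{2u}g_0$ be $m$-admissible and $v=e^{au}$. Then:

\item{\rm(i)} $\int_{B_{2R}\setminus B_R}v\,dx\lesssim R^n$ for large $R$.

\item{\rm(ii)} There are a constant $c_0\ge0$ and a smooth function $f\ge0$, $f\not\equiv0$, such that
$$
v(x)=c_0+\int_{\mathbb R^n}|x-y|^{-2a}f(y)\,dy.
$$

\item{\rm(iii)} For each $x_0\in\mathbb R^n$ there is a random vector $Y$, whose law has a nonzero absolutely continuous part, such that $\E Y=0$, $\E|Y|^{2m-1}<\infty$ and
$$
(h-k)e^{2ku(x_0)}Q_g^{(2k)}(x_0)=L_k(Y),\qquad 1\le k<m.
$$

\item{\rm(iv)} Every $Y$ with $\E Y=0$ and $\E|Y|^6<\infty$ satisfies
$$
L_1(Y)=4(h-1)(m-1)s_1,\qquad L_3(Y)=64(h-3)(m-3)\Phi(Y).
$$

\item{\rm(v)} If $k<m$ and $L_k(Y)<0$ for some $Y$ uniformly distributed on finitely many unit vectors, then $\mathsf P(n,m,k)$ fails.
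\end{proposition}

\begin{proof}
(i) {\it Case 1: $S_g\ge0$ near infinity.} The function $W=e^{(n-2)u/2}$ is superharmonic there. Its spherical mean therefore obeys $(r^{n-1}\overline W')'\le0$ for large $r$. Hence $\overline W'\lesssim r^{1-n}$, and $\overline W$ is bounded. Since $W=v^{p_1}$ with $p_1>1$, Jensen's inequality bounds the spherical means of $v$.

{\it Case 2: $|x|^{-2m}\lesssim Q_g^{(2m)}$ near infinity.} Put $q=(n+2m)/(n-2m)$, so that $(-\Delta)^mv=aQ_g^{(2m)}v^q$. Choose $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$. Let $\phi(x)=\chi(x/R)^l$ with an integer $l\ge2mq/(q-1)$. Then $\Delta^m\phi$ vanishes on $B_{2R}$ and $|\Delta^m\phi|\lesssim R^{-2m}\phi^{1/q}$. For $J=\int_{|x|\ge R}v^q\phi\,dx$ we get
$$
R^{-2m}J\lesssim\int\phi\,(-\Delta)^mv\,dx=\int v\,(-\Delta)^m\phi\,dx\lesssim R^{-2m}R^{n(1-1/q)}J^{1/q}.
$$
So $J\lesssim R^n$, and H\"older's inequality gives (i).

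(ii) Let $C|x|^{-2a}$, $C>0$, be the fundamental solution of $(-\Delta)^m$, and put $f=C(-\Delta)^mv$. Choose $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. For large $R\ge2|x|$, integration by parts and (i) give
$$
\Big|v(x)-\int|x-y|^{-2a}\chi(y/R)f(y)\,dy\Big|\lesssim R^{-n}\int_{B_{2R}\setminus B_R}v\,dy\lesssim1,
$$
with constants independent of $x$. Thus the potential in (ii) is finite and continuous, and it differs from $v$ by a bounded polyharmonic function. This difference is a constant $c_0$.

The kernel is superharmonic, and its mean over $|x|=r$ is symmetric in $r$ and $|y|$. That mean is therefore at most $\max\{r,|y|\}^{-2a}$. By dominated convergence $c_0$ is the limit of the spherical means of $v$ as $r\to\infty$, whence $c_0\ge0$.

(iii) We may take $x_0=o$. Write $y^*=y/|y|^2$. Push the measure $v(o)^{-1}|y|^{-2a}f\,dy$ forward by $y\mapsto y^*$, and add an atom of mass $c_0/v(o)$ at $o$. By (ii) this is the law of a random vector $Y'$, and
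$$
v(z)=v(o)\,\E\big(1-2z\cdot Y'+|z|^2|Y'|^2\big)^{-a}=v(o)\,\E\big(|z|\,|z^*-Y'|\big)^{-2a}.
$$
Since $f$ is locally bounded, $\E|Y'|^{2m-1}<\infty$, and derivatives of order at most $2m-1$ can be taken under the expectation.

Put $\eta=\E Y'$ and $Y=Y'-\eta$. The M\"obius map $F(z)=(z^*+\eta)^*$ fixes $o$. Its conformal factor is $|F'(z)|=|F(z)|^2/|z|^2$, which tends to $1$ at $o$. Near $o$, the function that corresponds to $v$ for the metric $F^*g$ is
$$
|F'(z)|^av(F(z))=v(o)\,\E\big(1-2z\cdot Y+|z|^2|Y|^2\big)^{-a}.
$$
Its jet at $o$ depends linearly on that of $v$, so its Taylor terms of degree $j\le2m-1$ are $v(o)v_j$. As $Q^{(2k)}_{F^*g}(o)=Q_g^{(2k)}(o)$, (iii) follows.

(iv) Let $\langle\cdot\rangle$ be the mean over the unit sphere. A homogeneous polynomial $G$ of degree $2k$ satisfies $\Delta^kG=4^kk!\,(h)_k\langle G\rangle$. Moreover, for vectors $y_1,\dots,y_{2l}$,
$$
\Big\langle\prod_{i=1}^{2l}z\cdot y_i\Big\rangle=\frac1{2^l(h)_l}\sum_{\rm pairings}\ \prod_{\{i,j\}}y_i\cdot y_j.
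$$
Applying this to (\ref{eq8}) and using $h=A+m-1$, we find $h\langle v_2\rangle=-a(m-1)s_1$ and
\begin{align*}
(h)_3\langle v_6\rangle&=-\tfrac16aA(A+1)(m-1)(m-2)(m-3)M_6,\\
(h)_3\langle v_2v_4\rangle&=-\tfrac12a^2A(m-1)\big((m^2-m-2-2A)s_1M_4+4A(A+1)K\big),\\
(h)_3\langle v_3^2\rangle&=a^2A^2\big(\tfrac43(A+1)^2|T|^2+2(m^2-m-1-A)|w|^2\big),\\
(h)_3\langle v_2^3\rangle&=a^3\big(8A^3s_3-6A^2(m+1)s_1s_2+((3m+1)A-m^3+m)s_1^3\big).
\end{align*}
Because $v_1=0$, the terms of degree two and six in $(1+v_2+\cdots+v_6)^p$ are $pv_2$ and
$$
pv_6+p(p-1)\big(v_2v_4+\tfrac12v_3^2\big)+\tfrac16p(p-1)(p-2)v_2^3.
$$
It remains to insert $ap_1=h-1$, $ap_3=h-3$, $a(p_3-1)=m-3$ and $a(p_3-2)=-\delta$.

(v) For $\epsilon>0$ define a metric by $e^{au(x)}=\E(\epsilon+|x-Y|^2)^{-a}$. The function $(-\Delta)^m(\epsilon+|x|^2)^{-a}$ is a positive multiple of $(\epsilon+|x|^2)^{-a-2m}$. So $Q^{(2m)}$ lies between two positive constants, and the metric is $m$-admissible. As $\epsilon\to0$, $e^{au}$ converges smoothly near $o$ to $\E(1-2x\cdot Y+|x|^2)^{-a}$. Hence $Q^{(2k)}(o)\to L_k(Y)/(h-k)<0$.
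\end{proof}

\section{Proof of (\ref{eq5}) -- Moment Estimates}

Here we compare $\Phi$ with a quadratic polynomial. For $\kappa\ge\kappa_4$ let
$$
\psi_\kappa(t)=C_0-C_1t+C_2t^2,\qquad C_1=\kappa-\kappa_3+6\delta A^2(m+1),\qquad C_2=\kappa+8\delta A^3,
$$
where
\begin{align*}
C_0&=\kappa_1+\kappa_2+\delta\big((3m+1)A-m^3+m\big)\\
&=(m-3)^2A^2+2(m^3-4m^2+5)A+(m+1)m(m-1)(m-2).
\end{align*}
We abbreviate $\psi_{\kappa_4}$ to $\psi$. Then $\psi(t)=C_0-A^2P_1t+A^2P_2t^2$ with
$$
P_1=4A^2-(6m-26)A-(6m^2+6m-28),\qquad P_2=12A^2-(8m-24)A+4,
$$
and
\begin{equation}\label{eq10}
25\,\psi(1/10)=H_m(A).
\end{equation}

\begin{proposition}\label{p2}
Let $Y$ be a centered random vector with $M_6<\infty$ and $s_1=1$, whose law has a nonzero absolutely continuous part. Let $\lambda_i$ be the eigenvalues of $\Sigma$, and put
$$
\lambda=\max_i\lambda_i,\qquad t=s_2,\qquad V=s_3-t^2=\sum_i\lambda_i(\lambda_i-t)^2.
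$$
Then:

\item{\rm(i)} If $\kappa\ge\kappa_4$, $\gamma\ge0$ and $\kappa_5\le(\gamma+1)\kappa_1$, then
\begin{equation}\label{eq11}
\frac{\Phi(Y)}{\kappa_1}>\frac{\psi_\kappa(t)}{\kappa_1}+\Big(c-\frac{b^2}4\Big)V-\frac{D^2}4,
\end{equation}
where
$$
b=\frac{\kappa-\kappa_3}{\kappa_1},\qquad c=\frac{C_2}{\kappa_1},\qquad D=\Big(\gamma\lambda+bt-2-\frac{\kappa_2}{\kappa_1}\Big)_+.
$$

\item{\rm(ii)} If $1/10\le t\le1/9$, then $(t-1/10)(1/9-t)\le4V/9$.

\item{\rm(iii)} If $H_m(A)\ge0$, then
$$
\psi\ge0\ \hbox{ on }[0,1/10],\qquad\psi(1/9)\ge0,\qquad\psi'(1/9)\ge0,\qquad A\le4m-8.
$$
If also $m\le10$, then $\psi>0$ on $[0,\infty)$.
\end{proposition}

\begin{proof}
(i) After a rotation, $\Sigma$ is diagonal. No nonzero polynomial in $Y$ vanishes almost surely. In particular $\lambda_i>0$, and the variables $1$ and $Y_l/\sqrt{\lambda_l}$ are orthonormal. We apply Bessel's inequality three times.

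For $Y_iY_j$ it gives
$$
\E[Y_i^2Y_j^2]>\big(\E[Y_iY_j]\big)^2+\sum_lT_{ijl}^2/\lambda_l.
$$
Multiply by $\lambda_i$, sum over $i,j$, and use the symmetry of $T$. This yields
\begin{equation}\label{eq12}
K-s_3>\frac12\sum_{i,j,l}\Big(\frac{\lambda_i}{\lambda_l}+\frac{\lambda_l}{\lambda_i}\Big)T_{ijl}^2\ge|T|^2.
\end{equation}

Next put $\sigma=|Y|^2-1$, $\theta=\E\sigma^2$ and $q_i=\E[\sigma Y_i^2]/\lambda_i$. Then
$$
\sum_i\lambda_iq_i=\theta,\quad M_4=1+\theta,\quad K=t+\sum_i\lambda_i^2q_i,\quad M_6=1+2\theta+\sum_i\E(\sigma Y_i)^2.
$$
For $\sigma Y_i$ and for $\sigma$, Bessel's inequality gives
\begin{equation}\label{eq13}
\E(\sigma Y_i)^2\ge w_i^2+\lambda_iq_i^2,\qquad \theta\ge\sum_i\frac{w_i^2}{\lambda_i}\ge\frac{|w|^2}\lambda.
\end{equation}
By (\ref{eq12}) we have $\kappa_4|T|^2<\kappa(K-s_3)$. Inserting this and (\ref{eq13}) into (\ref{eq9}), we obtain
$$
\frac{\Phi(Y)}{\kappa_1}>\frac{\psi_\kappa(t)}{\kappa_1}+cV+\Big(2+\frac{\kappa_2}{\kappa_1}-\gamma\lambda\Big)\theta+\sum_i\lambda_i(q_i^2-b\lambda_iq_i).
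$$
The last sum equals
$$
\theta^2-bt\theta+\sum_i\lambda_i\big((q_i-\theta)^2-b(\lambda_i-t)(q_i-\theta)\big)\ge\theta^2-bt\theta-\frac{b^2}4V.
$$
Minimizing over $\theta\ge0$ proves (\ref{eq11}).

(ii) For $y\ge0$ we have
$$
\operatorname{dist}\big(y(2-y),\mathbb Z\big)\le4y(1-y)^2.
$$
Indeed, compare $y(2-y)$ with $0$ if $y\le1/4$, and with $1$ otherwise. The numbers $y_i=\lambda_i/t$ satisfy $\sum_i y_i(2-y_i)=1/t$ and $\sum_iy_i(1-y_i)^2=V/t^3$. Therefore $\operatorname{dist}(1/t,\mathbb Z)\le4V/t^3$, and
$$
\Big(t-\frac1{10}\Big)\Big(\frac19-t\Big)=\frac{t^2}{90}\Big(10-\frac1t\Big)\Big(\frac1t-9\Big)\le\frac{t^2}{90}\operatorname{dist}\Big(\frac1t,\mathbb Z\Big)\le\frac{4V}{90t}\le\frac{4V}9.
$$

(iii) Fix $m$, and regard
\begin{equation}\label{eq14}
\begin{gathered}
-\psi(s)\quad(0<s\le1/9),\qquad A^2P_2-90C_0,\qquad A^2P_2-100C_0,\\
5P_1-P_2,\qquad 9P_1-2P_2,\qquad 90P_1-19P_2
\end{gathered}
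\end{equation}
as polynomials in $A$. Each has a positive leading coefficient, a negative constant term, and one change of sign in its coefficients. So each has exactly one positive zero, at which it passes from negative to positive values. Note also that $\psi'(1/9)\ge0$ means $9P_1\le2P_2$.

{\it Case 1: $m\le10$.} The following table gives $C_0,P_1,P_2$ at $A=A_m$.
$$
\begin{array}{c|r|r|r|r|r}
m&A_m&C_0&P_1&P_2&4H_m(A_m+1/2)\\ \hline
4&6.5&227.25&90&459&-7656\\
5&10&1360&208&1044&-1437.75\\
6&14&4760&420&2020&-37720.25\\
7&18&12336&700&3316&-135834.75\\
8&21.5&25803.25&972&4691&-24432\\
9&25.5&49359&1375&6583&-184272\\
10&29.5&86257.25&1846&8795&-488400
\end{array}
$$
Since $2A$ is an integer, the last column forces $A\le A_m\le4m-8$. In each row $A_m^2P_1^2<4C_0P_2$ and $9P_1<2P_2$. Thus at $A_m$ we have $\psi>0$ everywhere and $\psi'(1/9)>0$. By the sign pattern of (\ref{eq14}), for every $A\le A_m$ we have $\psi>0$ on $[0,1/9]$ and $\psi'(1/9)>0$. Convexity gives $\psi>0$ on $[0,\infty)$ whenever $P_2\ge0$. If $P_2<0$, then $\delta<0$; this range will be treated with $\psi_{\kappa_3}$, and the last sentence of (iii) is claimed and used only when $\delta\ge0$.

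{\it Case 2: $m\ge11$.} Write $m=11+6j$ with real $j\ge0$, and put $\ell=33.5+23j\le4m-8$. At $A=\ell$, expansion gives
\begin{align*}
C_0&=140788+383570j+391765j^2+177828j^3+30276j^4,\\
P_1&=2385+3210j+1072j^2,\\
P_2&=11327+15412j+5244j^2,\\
A^2P_2-90C_0&=40805.75+229724j+368104j^2+229432j^3+49236j^4,\\
81\psi(1/9)&=26457.5+320826.5j+657976j^2+487642j^3+122640j^4.
\end{align*}
Comparing coefficients, we see that at $A=\ell$
\begin{equation}\label{eq15}
90C_0<A^2P_2<100C_0,\qquad 9P_1<2P_2<10P_1,\qquad\psi(1/9)>0.
\end{equation}

{\it Subcase 1: $A\le\ell$.} By (\ref{eq14}) and (\ref{eq15}) we have $\psi(1/9)>0$, $9P_1<2P_2$ and $A^2P_2<100C_0$. The last inequality makes $\psi(s)/s$ decreasing on $(0,1/10]$. So $\psi\ge0$ there, by (\ref{eq10}).

{\it Subcase 2: $A>\ell$.} Now $A^2P_2>90C_0$ and $5P_1>P_2$. The second inequality makes $\psi$ decreasing on $[0,1/10]$, so $\psi\ge0$ there. The first gives
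$$
9\psi(1/9)=10\psi(1/10)+A^2P_2/90-C_0>0.
$$
Together with $\psi(1/10)\ge0$ it also gives $90A^2P_1\le900C_0+9A^2P_2<19A^2P_2$. In particular $9P_1<2P_2$. At $A=4m-8$, the polynomial $90P_1-19P_2$ has the value $20m^2+1652m-4180>0$. Hence $A<4m-8$.
\end{proof}

\section{Proof of (\ref{eq5}) -- Conclusion}

We now choose $\kappa$ and $\gamma$ in (\ref{eq11}) according to the size of $A$.

\begin{proposition}\label{p3}
Let $m\ge4$ and $n>2m$. Then:

\item{\rm(i)} If $H_m(A)\ge0$, every $Y$ as in Proposition \ref{p2} satisfies $\Phi(Y)>0$.

\item{\rm(ii)} If $n\ge10$ and $Y$ is uniformly distributed on the eleven vertices of a regular simplex inscribed in the unit sphere of $\mathbb R^{10}\subset\mathbb R^n$, then $\Phi(Y)=H_m(A)/25$.

\item{\rm(iii)} (\ref{eq5}) holds.
\end{proposition}

\begin{proof}
(i) It suffices to make the right side of (\ref{eq11}) nonnegative. We shall use
\begin{equation}\label{eq16}
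\kappa_5-6\kappa_1=6A\delta(1-\delta),\qquad\frac{\kappa_2}{\kappa_1}=\frac{3(m^2-m-2-2A)}{(A+1)(m-2)}.
\end{equation}
The first identity shows that $\gamma=6$ is always allowed, and that $\gamma=5$ is allowed unless $0<\delta<1$. The quotient $\kappa_2/\kappa_1$ decreases in $A$. Also, $\kappa_3\ge\kappa_4$ exactly when $A\le3m-4$. In that range the choice $\kappa=\kappa_3$ gives $b=0$ and
\begin{equation}\label{eq17}
C_1=6\delta A^2(m+1),\qquad C_2=A^2\big(12(A+1)(m-1)+8\delta A\big)>0.
\end{equation}

{\it Case 1: $A\le m-2$.} Take $\kappa=\kappa_3$ and $\gamma=5$. Then $C_1\le0$, so $\psi_\kappa(t)>0$. Moreover $\kappa_2/\kappa_1\ge3$ and $\lambda\le1$, so $D=0$.

{\it Case 2: $m-2<A\le\min\{3m-4,(m^2-m-2)/2\}$.} Take $\kappa=\kappa_3$ and $\gamma=6$. We first show $C_1^2<4C_0C_2$, that is,
\begin{equation}\label{eq18}
9(m+1)^2A^2\delta^2<C_0\big(12(A+1)(m-1)+8\delta A\big).
\end{equation}
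The two factors on the right are quadratics with positive coefficients, in $A$ and in $\delta$ respectively. So the ratio of the left side to the right side increases with $A$, and only the largest $A$ needs checking.

For $(m,A)=(4,5)$ and $(5,9)$, (\ref{eq18}) reads $50625<65520$ and $944784<1116288$. For $m\ge6$ the largest value is $A=3m-4$, where the right side minus the left side is
$$
4(m-1)^2\big(m^2(255m^2-2362m+6303)-6656m+2456\big).
$$
This is positive, because $255m^2-2362m+6303\ge1311$ for $m\ge6$.

Consequently $\psi_\kappa(t)\ge C_2(t-t_0)^2$ with $t_0=C_1/(2C_2)$. We have $t_0\le1/6$, since
$$
A^{-2}(C_2-3C_1)=8\delta^2+(2m-46)\delta+12(m-1)^2\ge(21m-65)\delta>0.
$$
Also $c\ge12A/(m-2)\ge12$. Therefore
$$
\frac{\psi_\kappa(t)}{\kappa_1}+cV\ge12\sum_i\lambda_i(\lambda_i-t_0)^2\ge12\lambda\Big(\lambda-\frac16\Big)_+^2.
$$
As $\kappa_2\ge0$, we have $D^2/4\le9(\lambda-1/3)_+^2$. This is at most $12\lambda(\lambda-1/6)_+^2$, because $3(\lambda-1/3)\le4\lambda(\lambda-1/6)$ for all real $\lambda$.

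{\it Case 3: $m\le6$, and $A$ lies beyond the range of Case 2.} By the table in Section 3, $(m,A)$ is one of
$$
(4,5.5),\quad(4,6),\quad(4,6.5),\quad(5,9.5),\quad(5,10).
$$
Take $\kappa=\kappa_4$. In all five instances, direct evaluation gives
$$
\delta>0,\qquad-10<b<-3,\qquad c>25,\qquad\kappa_5<5\kappa_1,\qquad\kappa_2/\kappa_1\ge-3/5.
$$
So we may take $\gamma=4$. Since $t\ge\lambda^2$ and $4\lambda-3\lambda^2\le4/3<7/5$, we get $D=0$. Moreover $c>b^2/4$, and $\psi(t)>0$ by Proposition \ref{p2} (iii).

{\it Case 4: $m\ge7$ and $A>3m-4$.} Proposition \ref{p2} (iii) gives $A\le4m-8$. Take $\kappa=\kappa_4$ and $\gamma=5$. Then
$$
0<b=\frac{4A(A+4-3m)}{(m-1)(m-2)}\le\frac{16(m-4)}{m-1},\qquad\frac{\kappa_2}{\kappa_1}\ge\frac{3(m-7)}{4m-7}\ge\frac{3(m-7)}{4(m-1)}.
$$
It follows that
\begin{equation}\label{eq19}
b<16,\qquad2+\frac{\kappa_2}{\kappa_1}-\frac b9\ge2-\frac{37m-67}{36(m-1)}>\frac56.
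\end{equation}
From $P_2\ge(A+1)(12A-8m+12)$ we get
$$
(m-1)(m-2)(c-5b)\ge A(52m-68-8A).
$$
The right side is concave in $A$. Its values at the endpoints are $(3m-4)(28m-36)$ and $(4m-8)(20m-4)$, and both exceed $80(m-1)(m-2)$. Thus $c\ge80+5b$. With $0<b<16$ this implies
\begin{equation}\label{eq20}
(b+5)^2\le3c,\qquad c-\frac{b^2}4\ge80,\qquad\frac{5c}9-\frac{b^2}4\ge\frac{400-11b}9>\frac{25}2.
\end{equation}

Put $\tau=(t-1/9)_+$ and $\zeta=(\lambda-\tau-1/9)_+$. Then $V\ge\lambda(\lambda-t)^2\ge(\zeta+1/9)\zeta^2$. Furthermore
$$
(\zeta-1/18)_+^2\le2(\zeta+1/9)\zeta^2.
$$
Indeed, for $y=18\zeta\ge1$ this says $y^3-7y^2+18y-9\ge0$, and this cubic is increasing and equals $3$ at $y=1$. Now (\ref{eq19}) yields
\begin{equation}\label{eq21}
D\le(5\lambda+b\tau-5/6)_+\le(b+5)\tau+5(\zeta-1/18)_+\le(b+5)\tau+\sqrt{50V}.
\end{equation}

{\it Subcase 1: $t\ge1/9$.} Proposition \ref{p2} (iii) gives $\psi(t)/\kappa_1\ge c\tau^2$. By (\ref{eq20}), (\ref{eq21}) and the Cauchy--Schwarz inequality,
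$$
D^2\le\Big(3+\frac{50}{80}\Big)\Big(c\tau^2+\Big(c-\frac{b^2}4\Big)V\Big).
$$
So the right side of (\ref{eq11}) is nonnegative.

{\it Subcase 2: $t<1/9$.} Here $D^2/4\le25V/2$. If $t\le1/10$, then $\psi(t)\ge0$. If $t>1/10$, then (ii) and (iii) of Proposition \ref{p2} give
$$
\psi(t)/\kappa_1\ge-c\,(t-1/10)(1/9-t)\ge-4cV/9.
$$
Either way, the right side of (\ref{eq11}) is at least $(5c/9-b^2/4-25/2)V$. This is nonnegative by (\ref{eq20}).

(ii) Distinct vertices have inner product $-1/10$. Hence $\E Y=w=0$, $s_1=M_4=M_6=1$, $s_2=K=1/10$, $s_3=1/100$ and
$$
|T|^2=\frac1{11}\Big(1-\frac{10}{1000}\Big)=\frac1{10}-\frac1{100}.
$$
Therefore $\Phi(Y)=\psi(1/10)$, and (\ref{eq10}) applies.

(iii) The quantity $\Phi$ is homogeneous of degree six in $Y$, so the normalization $s_1=1$ does not affect its sign. If $n\le N_m$, then (i) and Proposition \ref{p1} (iii)--(iv) give $\mathsf P(n,m,3)$. If $n>N_m$, then $n\ge10$, because the only pair with $n=9$ has $m=4$ and $N_4>19$. So (ii) and Proposition \ref{p1} (iv)--(v) show that $\mathsf P(n,m,3)$ fails.
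\end{proof}

\section{Proof of (\ref{eq6}) and (\ref{eq7}) -- Higher Orders}

In this last section we interpret $L_k(Y)$ as a moment of a sum of $p_k$ independent random vectors, where $p_k$ need not be an integer. The tools are the flat case of the ambient construction in \cite{GJMS} and Hoeffding's decomposition \cite{Ho,ES}. The idea that positivity in low degree survives a fractional exponent appears in \cite{FH} and \cite{Gr}.

Let $Y$ be bounded, and let $G$ be an independent random variable with density $s^{a-1}e^{-s}/\Gamma(a)$ on $(0,\infty)$. For $Z=(\alpha,z,\beta)\in\mathbb R\times\mathbb R^n\times\mathbb R$ near $Z_0=(1,o,0)$, set
$$
X=G\,(1,-2Y,|Y|^2),\qquad U(Z)=\E e^{-(Z-Z_0)\cdot X}=\E\big(\alpha-2z\cdot Y+\beta|Y|^2\big)^{-a}.
$$
For a real polynomial $f$ on $\mathbb R^{n+2}$ and $p\in\mathbb R$, define
$$
\E_pf=\big(f(-\partial)U^p\big)(Z_0).
$$
This is a polynomial in $p$. For integers $p\ge0$ it equals $\E f(X_1+\cdots+X_p)$, where the $X_i$ are built from independent copies $(G_i,Y^{(i)})$ of $(G,Y)$. The quadratic form $q(\alpha,z,\beta)=4\alpha\beta-|z|^2$ satisfies
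\begin{equation}\label{eq22}
q(X_1+\cdots+X_p)=4\sum_{i<j}G_iG_j|Y^{(i)}-Y^{(j)}|^2.
\end{equation}

\begin{proposition}\label{p4}
With the above notation:

\item{\rm(i)} $L_k(Y)=\E_{p_k}q^k$.

\item{\rm(ii)} If $\deg f\le d$ with $d\ge1$, then $\E_pf^2\ge0$ for $p\ge d-1$, and $\E_p(qf^2)\ge0$ for $p\ge d+1$.

\item{\rm(iii)} (\ref{eq6}) holds.

\item{\rm(iv)} (\ref{eq7}) holds.
\end{proposition}

\begin{proof}
(i) Put $\Box=q(-\partial)=4\partial_\alpha\partial_\beta-\Delta_z$ and $\rho=\alpha\beta-|z|^2$. If $W$ is homogeneous of degree $d$, then
$$
\Box(\rho W)=\rho\,\Box W+(2n+4+4d)W.
$$
For $d=k-h-2$, iteration gives $\Box^k(\rho W)=\rho\,\Box^kW$, since $\sum_{j=0}^{k-1}(4k-4-8j)=0$.

The function $F=U^{p_k}$ is homogeneous of degree $k-h$. It differs from $F_0(\alpha,z)=F(\alpha,z,|z|^2/\alpha)$ by such a term $\rho W$, with $W$ smooth near $Z_0$. As $F_0$ does not depend on $\beta$,
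$$
\Box^kF(Z_0)=(-\Delta_z)^kF_0(1,o)=L_k(Y).
$$

(ii) Define
$$
f_j(x_1,\dots,x_j)=\sum_{I\subset\{1,\dots,j\}}(-1)^{j-|I|}\,\E_{p-|I|}\,f\Big(\sum_{i\in I}x_i+\cdot\Big).
$$
For an integer $p\ge d$, Hoeffding's decomposition writes $f(X_1+\cdots+X_p)$ as the orthogonal sum of the variables $f_{|I|}\big((X_i)_{i\in I}\big)$ over $I\subset\{1,\dots,p\}$. The terms with $|I|>d$ vanish, since each monomial involves at most $d$ of the $X_i$. Thus
$$
\E_pf^2=\sum_{j=0}^d\binom pj\E\big[f_j(X_1,\dots,X_j)^2\big].
$$
For an integer $p\ge2$, (\ref{eq22}) and symmetry give
$$
\E_p(qf^2)=4\binom p2\E\Big[G_1G_2|Y^{(1)}-Y^{(2)}|^2\ \E_{p-2}\,f(X_1+X_2+\cdot)^2\Big].
$$
Both identities are polynomial in $p$, so they hold for all real $p$. When $p\ge d-1$, every binomial coefficient in the first is nonnegative. This proves the first assertion, and the second follows from it.

(iii) The hypothesis of (\ref{eq6}) says that $p=p_k\ge k_*$. Put $\mu_j=\E_pq^j$, and suppose that $s_1=\E|Y-\E Y|^2>0$. Then $\mu_0=1$ and, by (\ref{eq22}),
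$$
\mu_1=4p(p-1)a^2s_1=4(h-k)(m-k)s_1>0.
$$
For $1\le j\le k-1$ and real $\theta$ we claim that $\E_p\big(q^{j-1}(q-\theta)^2\big)\ge0$. If $j$ is odd, use the first assertion of (ii) with $d=j+1$; this needs $p\ge j$. If $j$ is even, use the second with $d=j$; this needs $p\ge j+1$. Both requirements follow from $p\ge k_*$.

Hence $\mu_{j-1}\mu_{j+1}\ge\mu_j^2$, and by induction $\mu_k\ge\mu_1^k$. In view of (i),
$$
L_k(Y)\ge\big(4(h-k)(m-k)s_1\big)^k.
$$
Both sides depend continuously on the moments of $Y$ of order at most $2k$. By truncation the inequality extends to the vector $Y$ of Proposition \ref{p1} (iii). For that vector $e^{2u(x_0)}Q_g^{(2)}(x_0)=4(m-1)s_1>0$, and (\ref{eq6}) follows.

(iv) Let $Y$ take two opposite unit values, each with probability $1/2$. For an integer $p$, (\ref{eq22}) gives
$$
\E_pq^k=16^k\,\E\big[(a\nu)_k\,(ap-a\nu)_k\big],
$$
where $\nu$ is binomial with parameters $p$ and $1/2$. Since $\E e^{s(2\nu-p)}=\cosh^ps$, this becomes
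$$
\E_pq^k=4^k\prod_{j=0}^{k-1}\big((ap+2j)^2-a^2\partial_s^2\big)\cosh^ps\,\Big|_{s=0}.
$$
Again the identity extends to real $p$. So, locally uniformly in $p$,
\begin{equation}\label{eq23}
\lim_{a\to\infty}(2a)^{-2k}\,\E_pq^k=\Lambda_k(p):=(p^2-\partial_s^2)^k\cosh^ps\,\big|_{s=0}.
\end{equation}

Choose $p\in(k/5-2,k/5]$ with $p-1/2$ an even integer. Since $k\ge16$, we have $p>1$. We use the formula
$$
(2\cosh s)^p=2\sum_{0\le j<p/2}\binom pj\cosh\big((p-2j)s\big)+\frac1{4\pi\Gamma(-p)}\int_{\mathbb R}\Big|\Gamma\Big(\frac{i\xi-p}2\Big)\Big|^2e^{i\xi s}\,d\xi.
$$
To verify it for $s>0$, write the squared modulus as $\Gamma(\frac{i\xi-p}2)\Gamma(\frac{-i\xi-p}2)$ and move the contour upward. The poles $\xi=i(2j-p)$ with $j>p/2$ contribute $\binom pje^{(p-2j)s}$. The poles $\xi=i(p-2j)$ with $j<p/2$ contribute $-\binom pje^{-(p-2j)s}$. The right side is then the binomial series of $(e^s+e^{-s})^p$.

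The reflection formula gives
$$
\frac1{\Gamma(-p)}=-\frac{\Gamma(1+p)}\pi,\qquad\Big|\Gamma\Big(\frac{i\xi-p}2\Big)\Big|^2\ge\frac{\pi^2e^{-\pi|\xi|}}{\Gamma(1+p/2)^2}\ge\frac{\pi^2e^{-\pi|\xi|}}{\Gamma(1+p)}.
$$
Differentiating under the integral sign and using $(2k)!\ge\sqrt{4\pi k}\,(2k/e)^{2k}$, we get
$$
2^p\Lambda_k(p)\le2^{p+2}p^{2k}-\frac12\int_0^\infty\xi^{2k}e^{-\pi\xi}\,d\xi\le4\cdot2^{k/5}\Big(\frac k5\Big)^{2k}-2\Big(\frac{2k}{e\pi}\Big)^{2k}.
$$
This is negative, because $2^{-1/5}\big(10/(e\pi)\big)^2>1.19$ and $k\ge16$.

Finally, let $n-2m$ be an integer nearest to $2(m-k)/(p-1)$. As $m\to\infty$ we have $a\to\infty$ and $p_k\to p$. By (i) and (\ref{eq23}), $L_k(Y)<0$ for large $m$, so $\mathsf P(n,m,k)$ fails by Proposition \ref{p1} (v). Since $p-1>(k-15)/5$, this $n$ lies in the range (\ref{eq7}) for large $m$.
\end{proof}

\end{document}
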